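\documentclass[12pt]{iopart}

\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Noise thresholds for chaotic transport]{Noise thresholds for non-Gaussian chaotic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport coefficients of every order are determined, with rigorous error bounds, for a class of area-preserving maps with large stochasticity parameter $K$ and weak noise. For the standard map, the contribution of the accelerator modes is obtained with its exact constant. For noise of amplitude $K^{-a}$, $0\le a<2$, the Burnett coefficient obeys the formula of Venegeroles and Saa, oscillations included, if and only if $a<5/4$. At accelerator parameters it changes sign at $a=4/3$. Beyond this value the Gaussian time scale is unbounded, although the Rechester--White formula for the diffusion holds for all $a<7/4$.
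\end{abstract}

\pacs{05.45.Ac, 05.60.Cd, 05.40.Ca}
\maketitle

\section{Introduction}

Area-preserving maps are the simplest setting in which transport can be derived from Hamiltonian dynamics. In the standard map \cite{Chirikov} with a large stochasticity parameter $K$, the action spreads almost as if successive kicks were independent. Rechester and White \cite{RW} found the oscillating correction, of relative size $K^{-1/2}$, to the diffusion coefficient $D$. Venegeroles and Saa \cite{VS}, following \cite{Balescu,Venegeroles}, obtained the corresponding formula for the Burnett coefficient $B$, which governs the kurtosis. They inferred from it a Gaussian time scale of three iterations.

Both calculations truncate an infinite series without bounding the discarded terms. No such bound can hold in general: there are arbitrarily large $K$ with accelerator islands, and then even $D$ is infinite for a uniform ensemble. The usual remedy is to add a weak noise \cite{RW,KRW}. This raises the question of how much noise the formulas require.

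Here, we study this question at every order for the maps
\begin{eqnarray}
\begin{array}{l} I_{n+1} = I_{n}+K f(\theta_{n})+\xi_n\,,\\
\theta_{n+1} = \theta_{n}+I_{n+1}\qquad \mbox{mod}\, 2\pi.
\end{array} \label{map}
\end{eqnarray}
The impulse function $f$ is smooth and periodic, with zero mean and nondegenerate critical points. The $\xi_n$ are independent centred Gaussian variables of variance $\sigma^2\le1$.

We prove that the transport coefficient $\mathcal D_p$ of order $p$ differs from an explicit expression $\mathcal D_p^*$ by at most
\begin{equation}
C(\ln K)^{3p}\left(K^{p-1}+K^{-p}\sigma^{-2(p-1)}\right)
\label{error}
\end{equation}
for all large $K$ and $\sigma\ge K^{-2}$ (Theorem \ref{thm1}). For the standard map, $\mathcal D_4^*$ is the formula of \cite{VS}, with damping factors due to the noise. We then show that the last term of (\ref{error}) is really present, and we express its constant through the first integrals of the H\'enon map (Theorem \ref{thm2}). Each even coefficient thus has its own sharp noise threshold, and higher orders need stronger noise. We also obtain the kurtosis of the noiseless map at fixed times.

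\section{Statistical Analysis}

We take $(\theta_0,I_0)$ uniform in $[0,2\pi)^2$ and let $C_p(n)$ be the $p$-th cumulant of $I_n-I_0$. For $p\ge2$, the transport coefficients are
\begin{equation}
\mathcal D_p=\lim_{n\to\infty}\frac{C_p(n)}{p!\,n},\qquad D=\mathcal D_2,\qquad B=\mathcal D_4,
\end{equation}
and the kurtosis is $\kappa(n)=3+C_4(n)/C_2(n)^2$. We have $I_n-I_0=K\sum_{j=0}^{n-1}Y_j$, where $Y_j=f(\theta_j)+\xi_j/K$. Eliminating the action gives
\begin{equation}
\theta_{j+1}+\theta_{j-1}=g(\theta_j)+\xi_j,\qquad g(\theta)=2\theta+Kf(\theta).
\label{rec}
\end{equation}
Thus $z_j=(\theta_{j-1},\theta_j)$ is a stationary Markov chain on the torus, which we extend to negative times. Each step preserves area. Hence two consecutive angles are independent and uniform, even for a fixed realization of the noise. Note that (\ref{rec}) is symmetric under time reversal.

Throughout, $K$ is sufficiently large and $\ell=\ln K$. Constants $C,c>0$ may change from line to line and may depend on $f$ and $p$, but never on $K$, $\sigma$ or the time. Lebesgue measure on the circle and the torus is normalized. We write $\|\cdot\|_q$ for the $L^q$ norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$.

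The local expansion is measured by $v=g'=2+Kf'$, and we put $v_j=v(\theta_j)$. The zeros of $f'$ are simple, so the set $\{|v|\le t\}$ has measure at most $Ct/K$ for $t\ge1$. Integration of this bound gives
\begin{equation}
\fl
\left\langle\frac1{1+|v|}\right\rangle\le\frac{C\ell}K,\qquad
\left\langle\frac K{K+v^2}\right\rangle\le\frac C{\sqrt K},\qquad
\left\langle\frac K{v^2}\,1_{|v|\ge t}\right\rangle\le\frac Ct .
\label{integrals}
\end{equation}
Let $\chi_t$ be a fixed smooth function of $v/t$, with values in $[0,1]$, equal to $0$ for $|v|\le t$ and to $1$ for $|v|\ge2t$. We fix a large constant $\Lambda$, specified in the appendices, and write $\chi=\chi_\Lambda$. The set $\Sigma=\{|v|\le2\Lambda\}$ is called critical. Its measure is $O(1/K)$.

\subsection{Accelerator modes}
\label{accel}

Consider $f(\theta)=\sin\theta$, and let $K\to\infty$ along the sequence defined by
\begin{equation}
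K(K-2\pi N)=\mu,\qquad N\in\mathbb N,
\label{window}
\end{equation}
with $\mu$ real and fixed. Write $\theta_j=\epsilon_j\pi/2+X_j/K$, with $\epsilon_j=\pm1$ and $|X_j|\le\pi K/2$. Equation (\ref{rec}) implies, modulo $\pi K$,
\begin{equation}
X_{j+1}+X_{j-1}=2X_j+\epsilon_j(\mu-X_j^2/2)+K\xi_j+O(X_j^4/K^2),
\label{scaled}
\end{equation}
where the remainder is at most $X_j^4/(24K^2)$. If $X_{j-1}$, $X_j$ and $K\xi_j$ are bounded, this is an equality of real numbers, and $\epsilon_{j+1}=\epsilon_{j-1}$. The noiseless dynamics therefore tends to the H\'enon map \cite{KRW,MSV}
\begin{equation}
F(X,X',\epsilon,\epsilon')=\left(X',\,2X'-X+\epsilon'(\mu-X'^2/2),\,\epsilon',\,\epsilon\right)
\end{equation}
on the union $\Omega$ of four planes $\Omega_{\epsilon\epsilon'}$.

Let $\mathcal I$ be the space of its first integrals, meaning the compactly supported $\varphi\in H^1(\Omega)$ with $\varphi\circ F=\varphi$. The support of such a function is invariant, so the largest value $R$ of $|X|$ and $|X'|$ on it satisfies
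\begin{equation}
R^2/2\le4R+|\mu|.
\label{support}
\end{equation}
Invariance also gives $\partial_X\varphi=-(\partial_{X'}\varphi)\circ F$. By the Poincar\'e inequality, $\mathcal I$ is then a Hilbert space with squared norm $\int(\partial_{X'}\varphi)^2$. For locally square integrable $\zeta$, define $\mathcal R\zeta\in\mathcal I$ by
\begin{equation}
\frac12\int_\Omega\partial_{X'}(\mathcal R\zeta)\,\partial_{X'}\varphi=\int_\Omega\zeta\varphi\qquad\mbox{for all }\varphi\in\mathcal I,
\label{Rdef}
\end{equation}
and set
\begin{equation}
\beta_p(\mu)=\int_{\Omega_{++}}\mathcal R^{p-1}1\;dX\,dX'.
\label{beta}
\end{equation}
The operator $\mathcal R$ acts separately on $\Omega_{++}$, on $\Omega_{--}$, and on the union of the other two planes. It is symmetric and nonnegative on the bounded region given by (\ref{support}). Hence $\beta_p\ge0$, with strict inequality as soon as some $\varphi\in\mathcal I$ has a nonzero integral over $\Omega_{++}$. In particular,
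\begin{equation}
\beta_p(\mu)>0\qquad\mbox{for }0<\mu<8,\quad\mu\ne2,\ 25/8,\ 9/2.
\label{positive}
\end{equation}

To see this, note that the fixed point $X=X'=\sqrt{2\mu}$ of $\Omega_{++}$ is elliptic, with rotation angle given by $\cos\alpha=1-\sqrt{\mu/2}$. The Lindstedt series for an oscillation of amplitude $A$ gives
\begin{equation}
\cos\alpha(A)=\cos\alpha+\frac{(1+4\cos\alpha)A^2}{32(1-\cos\alpha)(1+2\cos\alpha)}+\cdots .
\end{equation}
For the values of $\mu$ in (\ref{positive}), there is no resonance of order at most four and the first Birkhoff coefficient is nonzero. We use the smooth form of the KAM theorem \cite{Poschel,Lazutkin}: such a fixed point is surrounded by a smoothly embedded closed annulus whose circles $\varrho=\mbox{const}$ are invariant for $\varrho$ in a closed set of positive length. Let $\varphi(z)$ be the length of the set of these $\varrho$ whose circle encloses $z$. This function is Lipschitz, compactly supported, invariant, nonnegative and nonzero, which proves (\ref{positive}).

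\section{Short-time Correlations and Memory Functions}

Fix the noise. On the open set where $|v_1|,\ldots,|v_{j-1}|>3$, let $Z_j$ be the vector field that differentiates with respect to $\theta_j$ at fixed $\theta_0$. If also $|v_j|>3$, then (\ref{rec}) gives
\begin{equation}
Z_{j+1}=s_jZ_j,\qquad s_j=\frac{d\theta_j}{d\theta_{j+1}}=\frac1{v_j-s_{j-1}},\qquad s_0=0.
\end{equation}
Differentiating, we find $Z_js_j=-s_j^2(v'(\theta_j)-s_{j-1}Z_{j-1}s_{j-1})$, the last term being absent for $j=1$. Moreover, ${\rm div}\,Z_{j+1}=s_j\,{\rm div}\,Z_j+Z_js_j$ and ${\rm div}\,Z_1=0$. By induction,
\begin{equation}
\fl
|s_j|\le\min(1/2,\,2/|v_j|),\qquad |Z_js_j|\le CKs_j^2,\qquad|{\rm div}\,Z_{j+1}|\le CK|s_j|.
\label{slopes}
\end{equation}
These bounds allow us to gain a factor $K^{-1/2}$ at each end of a correlation function. Put $E_n=(n+\ell^2)/K$.

\begin{lemma}
\label{short}
Let $\phi_0,\ldots,\phi_n$ be periodic functions with $|\phi_j|,|\phi_j'|\le1$, at most $p$ of which differ from the constant $1$. Suppose that $\phi_0$ and $\phi_n$ have zero mean. For every realization of the noise, $\langle\prod_j\phi_j(\theta_j)\rangle$ vanishes for $n=1$, is $O(K^{-1/2})$ for $n=2$, and is $O(E_n)$ for $n\ge3$.
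\end{lemma}

\begin{proof}
The case $n=1$ follows from independence. Introduce $r=v/(K+v^2)$ and $\omega=1-vr=K/(K+v^2)$. They satisfy
\begin{equation}
|r|\le C/(1+|v|),\qquad |r'|\le C\omega,\qquad|\omega'|+|r''|\le C\sqrt K .
\end{equation}
Let $\phi$ be continuous, with zero mean and $|\phi|\le C$, and let $\psi$ be its primitive with $\psi(0)=0$. Suppose that $\Phi(\theta_0,\ldots,\theta_{n-1})$ and its derivative in $\theta_{n-1}$ are $O(1)$, and that its other partial derivatives are $O(K)$. We claim that, for $n\ge2$,
\begin{equation}
\fl
\langle\Phi\,\phi(\theta_n)\rangle=\langle\Phi\,w\rangle+O(E_n),\qquad
w=\omega(\theta_{n-1})\phi(\theta_n)-r'(\theta_{n-1})\psi(\theta_n).
\label{peel}
\end{equation}

Set $\chi_*=\prod_{j=1}^{n-2}\chi(\theta_j)$ and $Z=Z_{n-1}$. We have $Z\theta_n=v_{n-1}-s_{n-2}$, and $Z\theta_j=s_j\cdots s_{n-2}$ for $j\le n-2$. Summing a geometric series gives $|Z(\Phi\chi_*)|\le C(1+K|s_{n-2}|)$. The field $\psi(\theta_n)r(\theta_{n-1})\Phi\chi_*Z$ extends by zero to the whole torus, and its divergence has zero mean. Together with (\ref{slopes}), this yields
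\begin{equation}
\fl
\left|\langle(\phi(\theta_n)-w)\Phi\chi_*\rangle\right|\le C\left\langle|r(\theta_{n-1})|\left(1+\frac K{1+|v_{n-2}|}\right)\right\rangle\le\frac{C\ell^2}K .
\end{equation}
The last step uses (\ref{integrals}) and the independence of consecutive angles. Removing $\chi_*$ costs $O(n/K)$, and (\ref{peel}) follows.

Since $|w|\le C\omega(\theta_{n-1})$ and $\bar\omega=\langle\omega\rangle=O(K^{-1/2})$, this settles $n=2$. For $n\ge3$, the function $w$ does not involve $\theta_1$. We may therefore apply the time-reversed form of (\ref{peel}) at the other end, obtaining the bound
\begin{equation}
C\langle\omega(\theta_1)\omega(\theta_{n-1})\rangle+O(E_n).
\end{equation}
For $n=3$, the average is $\bar\omega^2=O(1/K)$. For $n\ge4$, apply (\ref{peel}) at time $n-1$, with $\Phi=\omega(\theta_1)$ and $\phi=\omega-\bar\omega$. Now $|\psi|\le C\bar\omega$, so $|w|\le C\omega(\theta_{n-2})(\omega(\theta_{n-1})+\bar\omega)$. This has mean $O(1/K)$.
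\end{proof}

Let $M(\lambda)=\langle e^{\lambda f}\rangle$ and $b_j=e^{\lambda_jf(\theta_j)}/M(\lambda_j)$. Expand $\prod_j(1+(b_j-1))$ and group the terms by their first and last factor $b_j-1$. This gives
\begin{equation}
\Big\langle\prod_{j=0}^{n-1}b_j\Big\rangle=1+\sum_{i<k}\langle(b_i-1)\,b_{i+1}\cdots b_{k-1}\,(b_k-1)\rangle .
\end{equation}
A given Taylor coefficient of order at most $p$ receives contributions from at most $p^2$ pairs $(i,k)$, and Lemma \ref{short} applies to each. Denote the term $k=i+2$ by $W(\lambda_i,\lambda_{i+1},\lambda_{i+2})$. Its coefficients are $O(K^{-1/2})$, so products of two of them are $O(1/K)$. Replacing $f(\theta_j)$ by $Y_j$ also changes each moment by $O(1/K)$. Consequently
\begin{equation}
\ln\Big\langle\exp\sum_{j=0}^{n-1}\lambda_jY_j\Big\rangle\simeq\sum_{j=0}^{n-1}\ln M(\lambda_j)+\sum_{j=0}^{n-3}W(\lambda_j,\lambda_{j+1},\lambda_{j+2}),
\label{generating}
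\end{equation}
in the sense that each Taylor coefficient of order $p$ agrees up to $O(E_n)$. This holds for all $0\le\sigma\le1$.

Now set every $\lambda_j=-iqK$ and expand $e^{ixf(\theta)}=\sum_k\mathcal J_k(x)e^{ik\theta}$. Using $\theta_2=g(\theta_1)-\theta_0+\xi_1$, we get $M=\Psi_0$ and $W=\Psi_2/\Psi_0^3$, where
\begin{equation}
\fl
\Psi_0=\mathcal J_0(-Kq),\qquad
\Psi_2=\sum_{k\ne0}e^{-k^2\sigma^2/2}\,\mathcal J_k(-Kq)^2\,\mathcal J_{-2k}(K(k-q)).
\label{memory}
\end{equation}
For $\sigma=0$ these are the memory functions of \cite{VS,Venegeroles}. We define
\begin{equation}
\mathcal D_p^*=\frac1{p!}\,(i\partial_q)^p\left[\ln\Psi_0+\frac{\Psi_2}{\Psi_0^3}\right]_{q=0}.
\label{Dstar}
\end{equation}

\section{Long-time Relaxation}

From now on $K^{-2}\le\sigma\le1$, unless stated otherwise. Let $P$ be the transition operator of the chain, let $\Pi$ be the projection on the constants, and put $Q_n=P^n-\Pi$. In coordinates $z=(x,y)$, we have $P=TG$, where $Tu(x,y)=u(y,g(y)-x)$ and $G$ is the Gaussian average in $y$. The adjoint $P^*$ is obtained by exchanging $x$ and $y$, so every estimate below has a counterpart for the adjoints.

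The function $Pu$ is also the Gaussian average of $Tu$ in $x$. Parseval's identity and $te^{-t}\le1-e^{-t}$ give the first of the inequalities
\begin{equation}
\fl
\sigma^2\|\partial_xPu\|^2\le\|u\|^2-\|Pu\|^2,\qquad
\|1_\Sigma(x)\,u\|^2\le\frac CK\|u\|\left(\|u\|+\|\partial_xu\|\right).
\label{strip}
\end{equation}
The second follows on bounding $\sup_xu^2$ by the mean of $u^2$ plus its variation.

Let $m=2\lceil\ell\rceil$, and split $P^m=H+H'$, where
\begin{equation}
Hu(z_0)=\Big\langle u(z_m)\prod_{j=1}^{m-2}\chi(\theta_j)\;\Big|\;z_0\Big\rangle .
\end{equation}
The operator $H'$ is a positive contraction, and only orbits that visit $\Sigma$ contribute to it. In \ref{appA} we show that $H$ has a kernel, and that
\begin{eqnarray}
0\le H(z,z')\le2,\qquad\|H-\Pi\|\le1/4,\label{kernel}\\
{\rm Prob}(\mbox{at least two of }\theta_1,\ldots,\theta_{2m}\mbox{ lie in }\Sigma)\le C\ell^2/K^2.\label{twovisits}
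\end{eqnarray}
The relaxation then involves two time scales,
\begin{equation}
L=2m\lceil\log_2K\rceil,\qquad\tau=\max\left(1,(K\sigma)^{-2}\right).
\end{equation}
The second is the time that the noise needs to cross the critical set.

\begin{lemma}
\label{long}
With $\tau_*=C\ell^3\tau$, one has
\begin{equation}
\|Q_Lu\|\le\frac{C\ell}K\|u\|_\infty,\qquad\|Q_nu\|\le Ce^{-n/\tau_*}\|u\|\quad(n\ge0).
\label{relax}
\end{equation}
\end{lemma}

\begin{proof}
We have $Q_{2m}=(H-\Pi)Q_m+H'(H-\Pi)+H'^2$. Since $0\le H'^21\le1$, estimate (\ref{twovisits}) gives $\|H'^21\|^2\le\langle H'^21\rangle\le C\ell^2/K^2$. Therefore
\begin{equation}
\|Q_{2m}u\|\le\frac12\|u\|+\frac{C\ell}K\|u\|_\infty .
\end{equation}
Iterating $\lceil\log_2K\rceil$ times, with $\|Q_nu\|_\infty\le2\|u\|_\infty$, proves the first bound.

For the second, let $u$ have zero mean and unit norm, and put $\Theta=1-\|P^mu\|^2$. With $u_j=P^{m-j}u$, the sequence $u_j(z_j)$ is a martingale. Hence $\langle(u(z_m)-u_j(z_j))^2\rangle\le\Theta$. For $1\le j\le m-2$, (\ref{strip}) gives $\|\partial_xu_{j+1}\|\le\sqrt\Theta/\sigma$, and then
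\begin{equation}
\fl
\langle u(z_m)^2\,1_\Sigma(\theta_j)\rangle\le2\Theta+2\|1_\Sigma(x)u_{j+1}\|^2\le C\left(K^{-1}+\sqrt{\tau\Theta}\right).
\end{equation}
The sum of these quantities over $j$ bounds $\|H'u\|^2$. On the other hand, $\|H'u\|\ge\sqrt{1-\Theta}-1/4$ by (\ref{kernel}). It follows that $\Theta\ge c/(m^2\tau)$. Thus $\|Q_m\|\le1-c/(m^2\tau)$, which gives the claim.
\end{proof}

\section{Transport Coefficients and Kurtosis}

We can now bound everything that the truncation (\ref{Dstar}) leaves out.

\begin{theorem}
\label{thm1}
Let $p\ge2$. For all sufficiently large $K$ and all $K^{-2}\le\sigma\le1$, the coefficient $\mathcal D_p$ of the map (\ref{map}) exists, and
\begin{equation}
|\mathcal D_p-\mathcal D_p^*|\le C(\ln K)^{3p}\left(K^{p-1}+K^{-p}\sigma^{-2(p-1)}\right).
\end{equation}
\end{theorem}

\begin{proof}
For a $p$-tuple of times $t$, let $\mathcal C(t)$ be the joint cumulant of $Y_{t_1},\ldots,Y_{t_p}$. By stationarity,
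\begin{equation}
p!\,K^{-p}\,\mathcal D_p=\sum_{t:\,\min t=0}\mathcal C(t),
\label{sum}
\end{equation}
provided that the sum converges absolutely, as we shall show. Arrange the times in order, and call a gap between successive times long if it is at least $3L$.

There are $O(L^{p-1})$ tuples without a long gap. Each is given by (\ref{generating}) with an error $O(\ell^2/K)$. Since $W$ vanishes when its first argument does, only $\ln M(\lambda_0)$ and $W(\lambda_0,\lambda_1,\lambda_2)$ contribute when $\min t=0$, and all their Taylor terms of order $p$ are counted. These tuples therefore contribute
\begin{equation}
p!\,K^{-p}\,\mathcal D_p^*+O(\ell^{2p}/K).
\label{shortsum}
\end{equation}

For the other tuples, we expand the cumulant in centred moments, as in \cite{Saulis}. Define $A_ku(z_0)=\langle Y_0^k\,u(z_1)\,|\,z_0\rangle$. By area preservation, these operators are uniformly bounded on $L^1$, $L^2$ and $L^\infty$ for $k\le p$. Every joint moment has the form $(1,A_{k_1}P^{n_1}A_{k_2}\cdots A_{k_r}1)$, where the $k_i$ are the multiplicities of the distinct times and the $n_i+1$ are their differences. Substituting $P^n=\Pi+Q_n$ turns it into a sum of products of chains
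\begin{equation}
(1,A_{k}Q_{n}A_{k'}\cdots Q_{n'}A_{k''}1).
\end{equation}
Thus $\mathcal C(t)$ is a polynomial in chains, and each monomial corresponds to a partition of the $p$ variables. The number of monomials and their coefficients are bounded in terms of $p$.

In every monomial, each nonzero gap is straddled by some chain. Indeed, regard the chains as indeterminates, and set to zero those that straddle a given gap. All moments then factorize across this gap, so the cumulant vanishes identically.

Suppose that a chain contains a factor $Q_n$ with $n\ge2L$, as it must if it straddles a long gap. Split off $Q_L$ on the left of the first such factor and on the right of the last one. The outer parts of the chain are bounded functions. The first bound in (\ref{relax}), and its adjoint version, each give a factor $C\ell/K$. Applying the second bound in between, we see that the chain is at most $C\ell^2K^{-2}e^{-d/\tau_*}$, where $d$ is its duration. Any other chain has $d=O(L)$ and is at most $Ce^{-d/\tau_*}$. The durations in a monomial add up to at least $\max t$. Hence, if there is a long gap,
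\begin{equation}
|\mathcal C(t)|\le C\ell^2K^{-2}\exp(-\max t/\tau_*).
\label{tail}
\end{equation}
The sum of these terms is $O(\ell^2K^{-2}\tau_*^{p-1})$. Together with (\ref{shortsum}), this proves the theorem.
\end{proof}

\subsection{The standard map}

For $f(\theta)=\sin\theta$, the $\mathcal J_k$ are the Bessel functions $J_k$. Put $D_{ql}=K^2/4$, $\nu=e^{-\sigma^2/2}$ and $x=Kq$. Then $\Psi_0=J_0(x)$, and
\begin{equation}
\Psi_2=\sum_{k\ge1}\nu^{k^2}J_k(x)^2\left[J_{2k}(kK+x)+J_{2k}(kK-x)\right].
\end{equation}
Expansion of (\ref{Dstar}) in $x$ gives
\begin{eqnarray}
\fl\mathcal D_2^*/D_{ql}=1-2\nu J_2(K),\label{D2}\\
\fl\mathcal D_4^*/D_{ql}^2=-\frac14+\nu\left[J_0(K)+2J_2(K)+J_4(K)\right]+\frac{\nu^4}2J_4(2K),\label{D4}\\
\fl\mathcal D_6^*/D_{ql}^3=\frac19+\frac{4\nu}3J_2(K)-\frac{\nu^4}6J_4(2K)-\frac{\nu^9}{18}J_6(3K)+O(K^{-3/2}).
\end{eqnarray}
The last line has been simplified by means of Bessel's equation. At $\nu=1$, (\ref{D2}) is the Rechester--White formula to order $K^{-1/2}$, and (\ref{D4}) is the formula of Venegeroles and Saa.

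At fixed times no noise is needed. Setting all the $\lambda_j$ equal in (\ref{generating}), we obtain, for $\sigma=0$ and each fixed $n\ge2$,
\begin{equation}
\fl
\kappa(n)=3-\frac3{2n}+\frac{6(n-2)}{n^2}\left[J_0(K)+J_2(K)+J_4(K)+\frac12J_4(2K)\right]+O\!\left(\frac{\ell^2}K\right).
\label{finite}
\end{equation}
The long-time expression $3+6B/(nD^2)$ used in \cite{VS} thus overestimates the oscillations by the factor $n/(n-2)$. This factor is $5/4$ at the time $n=10$ of their simulations.

\subsection{The contribution of the accelerator modes}

The tuples with long gaps can be evaluated asymptotically at the parameters of Section \ref{accel}. Constants may now depend also on $\mu$ and $\delta$.

\begin{theorem}
\label{thm2}
Let $f(\theta)=\sin\theta$, let $p$ be even, and fix $\mu\in\mathbb R$ and $\delta>0$. If $K\to\infty$ along (\ref{window}), with $K^{-2+\delta}\le\sigma\le K^{-1-\delta}$, then
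\begin{equation}
\mathcal D_p=\mathcal D_p^*+\frac{\beta_p(\mu)+o(1)}{2\pi^2\,K^{p}\,\sigma^{2(p-1)}}+O\left(K^{p-1}(\ln K)^{2p}\right),
\label{main}
\end{equation}
where $\beta_p$ is given by (\ref{beta}).
\end{theorem}

\begin{proof}
Here $K^{2\delta}\le\tau\le K^{2-2\delta}$. In view of (\ref{shortsum}), we must find the sum over the tuples with a long gap, up to $o(K^{-2}\tau^{p-1})$.

By (\ref{tail}), those with fewer than $p-1$ long gaps contribute $O(\ell^2K^{-2}L\tau_*^{p-2})$, which is negligible. Suppose that all $p-1$ gaps are long. Chains with a single variable vanish, since $\langle Y_0\rangle=0$. A monomial with two or more chains then carries an additional factor $\ell^2/K^2$, and is also negligible. There remains the chain containing all the variables, whose coefficient is one.

Let $f$ also denote multiplication by $f(y)$. Then $A_1=fP+O(1/K)$ on $L^1$, $L^2$ and $L^\infty$, so we may replace $A_1$ by $fP$. The $p!$ orderings of the times cancel the factorial in (\ref{sum}). With $S=\sum_{n\ge3L}Q_n$, the contribution to $K^{-p}\mathcal D_p$ is therefore $(f,(Sf)^{p-1}1)$. We prove in \ref{appB} that
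\begin{equation}
\left(f,(Sf)^{p-1}1\right)=\frac{\tau^{p-1}}{2\pi^2K^2}\left(\beta_p(\mu)+o(1)\right),
\label{limit}
\end{equation}
and (\ref{main}) follows.
\end{proof}

The noise thresholds for the standard map can now be read off. Let $\sigma=K^{-a}$ with $0\le a<2$, let $p$ be even, and let $K\to\infty$ through all real values. The accelerator term has size $K^{2a(p-1)-2p}$ relative to $K^p$. Theorem \ref{thm1} gives the sufficiency, and Theorem \ref{thm2} with (\ref{positive}) gives the necessity, in the statements
\begin{eqnarray}
\mathcal D_p-\mathcal D_p^*=o(K^{p-1/2})\quad&\Longleftrightarrow&\quad a<\frac{4p-1}{4p-4},\label{thr1}\\
\mathcal D_p-\mathcal D_p^*=o(K^{p})\quad&\Longleftrightarrow&\quad a<\frac p{p-1}.\label{thr2}
\end{eqnarray}
The first says when the Bessel oscillations are correct. Its thresholds are $7/4$ for $D$, $5/4$ for $B$, and $23/20$ for $\mathcal D_6$. The second says when the leading, random phase term is correct. Both exponents decrease to $1$, so $a=1$ is the largest exponent for which the truncation is valid at every order.

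\subsection{Comparison with previous approaches}

Venegeroles and Saa \cite{VS} noted that the moments of Tabet {\it et al} \cite{Tabet} lead to a Burnett coefficient different from theirs at order $K^{-1/2}$. They supported their own expression by simulations. Theorem \ref{thm1} and equation (\ref{finite}) confirm it analytically, and (\ref{thr1}) shows where it stops being valid. The factor $n-2$ in (\ref{finite}) is already present in the approximate propagator of Balescu \cite{Balescu}.

Karney, Rechester and White \cite{KRW} computed the noise factor in (\ref{D2}) and identified the H\'enon limit. They predicted an accelerator contribution to $D/D_{ql}$ proportional to $K^{-4}\sigma^{-2}$, using a scaling hypothesis for the trapping times, and they tested it numerically with noise in the angle. The case $p=2$ of Theorem \ref{thm2} proves this law for (\ref{map}), in the stated range of $\sigma$, and identifies its constant. The idea that $H^1$ first integrals govern a weak-noise limit is known for fixed incompressible flows \cite{BHN,CKRZ}. In our problem the map varies with the noise, and the slow motion must first be localized in a region of area $O(K^{-2})$.

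On the rigorous side, Chernov and Dettmann \cite{CD} proved the existence of Burnett coefficients for the periodic Lorentz gas. For the noiseless standard map, Blumenthal, De Simoi and Zhang \cite{BDZ} bounded two-point correlations by $O(K^{-1/2}+nK^{-3/4})$. That error is as large as the Bessel terms, whereas the error in Lemma \ref{short} is smaller. Blumenthal, Xue and Young \cite{BXY} showed that noise of size a small negative power of $K$ produces mixing in a bounded number of steps. Recent results on mixing for random standard maps are in \cite{Tenaglia,LiuShi}. Our thresholds all lie in the range $K\sigma\ll1$, where the islands make the relaxation time unbounded.

\section{Gaussian characteristic time scale}

In \cite{VS}, the time needed for the kurtosis to approach $3$ is measured by $n_G=\max_K\lceil6|B|/D^2\rceil$. The truncated formulas give $n_G=3$ in the chaotic regime.

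For $\sigma=K^{-a}$ with $a<4/3$, Theorem \ref{thm1} shows that $6B/D^2\to-3/2$ for the standard map. The time scale is then indeed bounded at large $K$. For weaker noise it is not. Under the hypotheses of Theorem \ref{thm2}, we have $D/D_{ql}\to1$, and so
\begin{equation}
\frac{6B}{D^2}=-\frac32+\frac{48\,\beta_4(\mu)+o(1)}{\pi^2K^8\sigma^6}+o(1).
\end{equation}
For the values of $\mu$ in (\ref{positive}), the Burnett coefficient passes from negative to positive values as the noise decreases through
\begin{equation}
\sigma\sim\left(32\beta_4/\pi^2\right)^{1/6}K^{-4/3}.
\end{equation}
For $4/3<a<2$, the ratio $6B/D^2$ grows as $K^{6a-8}$ along (\ref{window}), and hence $n_G=\infty$. In the interval $4/3<a<7/4$ this happens while $D$ follows (\ref{D2}), oscillations included, at every large $K$. Agreement with the Rechester--White formula therefore does not guarantee even the sign of the Burnett coefficient.

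\section{Summary and Discussion}

We have justified the truncation of the memory function series at every order for the maps (\ref{map}), with an error bound uniform in $K$ and in the noise. For the standard map we have found the accelerator term that the truncation omits. It determines the sharp thresholds (\ref{thr1}) and (\ref{thr2}), the change of sign of $B$, and the growth of the Gaussian time scale.

Our proofs require a linear rotation number and a smooth impulse function. They do not cover the sawtooth, tangent and cubic maps of \cite{VS}. The long-time results assume $\sigma\ge K^{-2}$, and the thresholds refer to validity for all large $K$. Weaker noise may suffice if the accelerator windows are excluded. Finally, the constants $\beta_p(\mu)$ are characterized by (\ref{Rdef}), but we have not evaluated them numerically.

\appendix

\section{Orbits that avoid the critical set}
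\label{appA}

We prove (\ref{kernel}) and (\ref{twovisits}). We follow weighted curves, as in the method of standard pairs \cite{BDZ}, and control the weights by an inequality of Lasota--Yorke type \cite{LY}.

Fix $\theta_0$ and the noise. Give $\theta_1$ a nonnegative $C^1$ weight $h$ with mean $\bar h$, and choose levels $t_j\ge\Lambda$. Define functions of $\theta_1$ by
\begin{equation}
h_1=h,\qquad h_{j+1}=\chi_{t_j}(\theta_j)\,|s_j|\,h_j,
\end{equation}
extended by zero where a cutoff vanishes. Let $V_j$ be the total variation of $h_j$. Under the weight $h\prod_{0<j<k}\chi_{t_j}(\theta_j)$, the angle $\theta_k$ has a density $\rho_k$, which is the sum of $h_k$ over the preimages. The mean of $\rho_k$ is at most $\bar h$, and its variation is at most $V_k$. Thus $\rho_k\le\bar h+V_k$.

By (\ref{slopes}), $|Z_j(\chi_{t_j}|s_j|)|\le CKv_j^{-2}\,1_{|v_j|\ge t_j}$. The product rule and (\ref{integrals}) give
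\begin{equation}
V_{j+1}\le\frac2{t_j}V_j+C\int_{|v|\ge t_j}\rho_j\,\frac K{v^2}\,d\theta\le\frac{C_0}{t_j}(\bar h+V_j),
\end{equation}
with $C_0\ge2$ depending only on $f$. Choose $\Lambda$ so that $\eta=C_0/\Lambda\le10^{-3}$. By induction,
\begin{equation}
V_k\le2\eta\bar h+V_1\prod_{j=1}^{k-1}\frac{C_0}{t_j},\qquad\rho_k\le\bar h+V_k .
\label{LYbound}
\end{equation}

For $h=1$ and $t_j=\Lambda$, this gives $\rho_k\le2$. The probability that $\theta_i\in\Sigma$ and that the next visit to $\Sigma$ occurs at a prescribed time is therefore at most $2|\Sigma|^2$. Summing over the two times proves (\ref{twovisits}).

We turn to the kernel. Put $k=m/2$ and $t_j=\Lambda$. Fix $z_0$, $z_m$ and $\xi_1,\ldots,\xi_{m-2}$. The noise $\xi_0$ gives $\theta_1$ a periodized Gaussian weight $h$, with $\bar h=1$ and $V_1\le C/\sigma\le CK^2$. Since $k\ge\ln K$, (\ref{LYbound}) gives $V_k\le3\eta$. In the same way, $\xi_{m-1}$ gives $\theta_{m-2}$ a Gaussian weight $\tilde h$. We use tildes for the construction run backwards from $\theta_{m-1}$.

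Let $d_{i,j}$ be the determinant of the tridiagonal matrix with diagonal $v_i,\ldots,v_j$ and off-diagonal entries $-1$. Then $d\theta_{j+1}/d\theta_1=d_{1,j}$, and expansion across the middle gives
\begin{equation}
d_{1,m-2}=d_{1,k-1}\,d_{k,m-2}\,(1-s_{k-1}\tilde s_{k-1}).
\end{equation}
By a change of variables, the kernel conditioned on $\xi_1,\ldots,\xi_{m-2}$ is
\begin{equation}
\sum\frac{h(\theta_1)\,\tilde h(\theta_{m-2})}{|d_{1,m-2}|}\prod_{j=1}^{m-2}\chi(\theta_j)=\sum\frac{h_k\,\tilde h_k}{|1-s_{k-1}\tilde s_{k-1}|}.
\label{crossings}
\end{equation}
The sums run over the orbits that join $\theta_0$ to $\theta_{m-1}$ and have nonzero weight. These orbits are the intersections of the forward and backward curves in the torus $(\theta_{k-1},\theta_k)$.

On each component of $\{h_k>0\}$, the lift of $\theta_k$ is monotone. Cut the component into arcs on which $\theta_k$ changes by $2\pi(1-\eta)$, with at most one shorter arc at the end. On a full arc, $\sup h_k$ is at most its mean with respect to $\theta_k$ plus its variation. On the shorter arc the variation suffices, because $h_k$ tends to zero at one end. Hence
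\begin{equation}
\sum_{\rm arcs}\sup h_k\le(1-\eta)^{-1}+V_k\le(1-\eta)^{-1}+3\eta,
\end{equation}
and likewise for $\tilde h_k$.

A forward arc meets a backward arc at most once. Indeed, between two intersections, let the displacements along the arcs be $(\alpha_1',\alpha_1)$ and $(\alpha_2,\alpha_2')$. We have $|\alpha_i|\le2\pi(1-\eta)$ and $|\alpha_i'|\le\eta|\alpha_i|$. The two vectors agree modulo $2\pi$, and their components differ by less than $2\pi$, so they are equal. Then $|\alpha_1|\le\eta^2|\alpha_1|$, and both vectors vanish.

The sum (\ref{crossings}) is thus at most $((1-\eta)^{-1}+3\eta)^2/(1-\eta^2)\le1+9\eta$. Averaging over the noise gives $0\le H(z,z')\le1+9\eta$. The integral of this kernel is at least $1-m|\Sigma|\ge1-9\eta$. Therefore
\begin{equation}
\|H-\Pi\|^2\le\int\!\!\int(H(z,z')-1)^2\le1-(1-9\eta)^2<\frac1{16},
\end{equation}
which proves (\ref{kernel}).

\section{The H\'enon limit}
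\label{appB}

We prove (\ref{limit}) under the hypotheses of Theorem \ref{thm2}. Enlarge $\Lambda$, if necessary, so that
\begin{equation}
R^2/2>4R+|\mu|+14\qquad\mbox{for all }R\ge2\Lambda-3 .
\label{Lambda}
\end{equation}
Put $U=\Sigma\times\Sigma$. This set is bounded in the coordinates of Section \ref{accel}. For compactly supported $\varphi$ on $\Omega$, let $\varphi_K$ be the corresponding function on the torus, so that $\langle\varphi_K\rangle=(2\pi K)^{-2}\int\varphi$. If $\varphi\in\mathcal I$, then $\varphi_K$ is supported in $U$, by (\ref{support}) and (\ref{Lambda}).

On bounded sets, the rescaled noiseless map differs from $F$ by a shift $O(K^{-2})$ in the second coordinate of the image. The shift depends only on the first coordinate of the image. The rescaled noise has size $K\sigma=\tau^{-1/2}$. For $\varphi\in\mathcal I$ and $q=1,2$, it follows that
\begin{equation}
\fl
\|T^{\pm1}\varphi_K-\varphi_K\|_q=O(K^{-2-2/q}),\qquad\|G\varphi_K-\varphi_K\|_q=O(\tau^{-1/2}K^{-2/q}).
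\label{almost}
\end{equation}
By telescoping,
\begin{equation}
\|P^j\varphi_K-\varphi_K\|_q+\|P^{*j}\varphi_K-\varphi_K\|_q=o(K^{-2/q})\qquad(j\le3L).
\label{frozen}
\end{equation}

\begin{lemma}
\label{resolvent}
Suppose either that $h=f$ and $\zeta=\epsilon'$, or that $\|h-\zeta_K\|=o(1/K)$ for a compactly supported $\zeta\in L^2(\Omega)$. For $j=2L$ or $3L$, the function $u=\tau^{-1}\sum_{n\ge j}Q_nh$ satisfies
\begin{equation}
\|1_{U^c}u\|\le K^{-1-c},\qquad\|u-(\mathcal R\zeta)_K\|=o(1/K).
\label{conclusion}
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau(1-P)u=Q_jh$. Introduce the energy $\mathcal E=(u,(1-P)u)$, for which
\begin{equation}
2\mathcal E=\langle(u(z_1)-u(z_0))^2\rangle=\|u\|^2-\|Pu\|^2+\|u-Pu\|^2 .
\label{energy}
\end{equation}
By (\ref{strip}) and time reversal,
\begin{equation}
\|u-Pu\|,\quad\|u-P^*u\|,\quad\sigma\|\partial_xPu\|,\quad\sigma\|\partial_yP^*u\|\ \le\ \sqrt{2\mathcal E}.
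\label{smooth}
\end{equation}
Under either hypothesis, $\|Q_Lh\|\le C\ell/K$ and $\|1_UQ_jh\|\le C/K$. By duality, the first bound in (\ref{relax}) also holds from $L^2$ to $L^1$. Factoring $Q_L$ out of both sides of the sum that defines $u$, we obtain
\begin{equation}
\|u\|\le C\ell^4K^{-1},\qquad\|u\|_1\le C\ell^5K^{-2},\qquad\tau\mathcal E\le C\ell^5K^{-2}.
\label{rough}
\end{equation}

{\it Excursions.} Suppose that $\theta_0,\theta_k\in\Sigma$, with $k\ge2$, and that no angle in between lies in $\Sigma$. Suppose also that $|\xi_i|\le1/K$ for $0<i<k$. We claim that some intermediate $|v_i|$ is at least $\sqrt K/2$.

Otherwise, since $v_i=2-\epsilon_iK\sin(X_i/K)$, we would have $|X_i|\le\sqrt K$ and $||v_i|-|X_i||\le3$ for $0\le i\le k$. The two sides of (\ref{scaled}) would differ by less than $\pi K$, and so would be equal. The maximum of $|v_i|$ occurs at an intermediate index. There, $|X_i|\ge2\Lambda-3$ and $|X_{i\pm1}|\le|X_i|+6$. Equation (\ref{scaled}) gives $X_i^2/2\le4|X_i|+|\mu|+14$, contradicting (\ref{Lambda}).

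We may therefore use (\ref{LYbound}) with one level equal to $\sqrt K/4$, summing over its position. Take $(P^*u)^2(\theta_0,\cdot)$ as the weight. The noises $\xi_1,\ldots,\xi_{k-1}$ are independent of $z_1$, and for $k\le m$ the probability that one of them exceeds $1/K$ in modulus is at most $2me^{-\tau/2}\le1/K$. Integrating over $\theta_k\in\Sigma$ and over $\theta_0$, we get from (\ref{smooth})
\begin{equation}
\left\langle(P^*u)^2(z_1)\,1_{\rm excursion}\right\rangle\le Cm\left(K^{-1}\|u\|^2+K^{-1/2}\|u\|\sqrt{\tau\mathcal E}\right).
\label{excursion}
\end{equation}

{\it Localization.} If $z_0\notin U$, then $\theta_{-1}$ or $\theta_0$ belongs either to a run of $m$ angles outside $\Sigma$, or to an excursion of duration at most $m$. This leaves $O(m^2)$ events. In the average of $u(z_0)^2$ against any weight between $0$ and $1$, each factor $u(z_0)$ can be replaced by $u(z_i)$ or $P^*u(z_i)$, with $|i|\le3m$. By (\ref{energy}) and (\ref{smooth}), the cost is $O(m\|u\|\sqrt{\mathcal E})$.

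For a run, bound the indicator by the product of cutoffs that defines $H$. The replacement then leaves $(u,Hu)\le2\|u\|_1^2$. For an excursion, it leaves (\ref{excursion}). Using (\ref{rough}), we find
\begin{equation}
\|1_{U^c}u\|^2\le\ell^CK^{-2}\left(\tau^{-1/2}+K^{-1/2}\right),
\end{equation}
which proves the first part of (\ref{conclusion}).

{\it Compactness.} We can now remove the logarithms from (\ref{rough}). Splitting $\tau\mathcal E=(u,Q_jh)$ over $U$ and its complement gives the first of the bounds
\begin{equation}
\fl
\tau\mathcal E\le C\|u\|/K+o(K^{-2}),\qquad\|u\|^2\le C\|u\|\sqrt{\tau\mathcal E}+o(K^{-2}).
\end{equation}
The second follows from the localization, (\ref{smooth}), and (\ref{strip}) applied to $Pu$. Hence $\|u\|$ and $\sqrt{\tau\mathcal E}$ are $O(1/K)$. By (\ref{smooth}), for every vector $e$,
\begin{equation}
K\|u(\cdot+e/K)-u\|\le C\left(|e|+\tau^{-1/2}\right).
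\label{translate}
\end{equation}
Regard $u$ as a function on $\Omega$. By the localization, (\ref{translate}) and the Kolmogorov--Riesz theorem, every subsequence has a further subsequence that converges in $L^2(\Omega)$. The limit $u_\infty$ has compact support, and (\ref{translate}) shows that it lies in $H^1$. Moreover, $\|u-Tu\|\le\|u-Pu\|+\|Gu-u\|=o(1/K)$. The rescaled maps preserve area and converge locally uniformly to $F$. Therefore $u_\infty\circ F=u_\infty$, and $u_\infty\in\mathcal I$.

{\it The limiting equation.} For $\varphi\in\mathcal I$, we have
\begin{equation}
(\varphi_K,Q_jh)=\tau(\varphi_K,(1-G)u)+\tau(\varphi_K-T^{-1}\varphi_K,Gu).
\end{equation}
Multiply this identity by $(2\pi K)^2$. The left side tends to $\int\varphi\zeta$ by (\ref{frozen}), used with $q=1$ if $h=f$ and with $q=2$ otherwise. The last term becomes $O(\tau K^{-2})=o(1)$ by (\ref{almost}).

For the remaining term, let $\nabla_t$ be the difference under a shift $\sigma t$ in $y$. Then $(\varphi_K,(1-G)u)$ is half the average of $(\nabla_t\varphi_K,\nabla_tu)$ over a standard Gaussian $t$. In the rescaled variables, $\sqrt\tau\,\nabla_t\varphi_K$ converges strongly to $t\,\partial_{X'}\varphi$, and $\sqrt\tau\,\nabla_tu$ converges weakly to $t\,\partial_{X'}u_\infty$. Their norms are $O(1+|t|)$, by (\ref{translate}) for the latter. By dominated convergence, the term tends to $\frac12\int\partial_{X'}\varphi\,\partial_{X'}u_\infty$. Thus $u_\infty$ solves (\ref{Rdef}), and every subsequential limit equals $\mathcal R\zeta$.
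\end{proof}

It remains to apply the lemma to each factor $S$. On bounded subsets of $\Omega$, the function $f$ converges uniformly to $\epsilon'$. Applying the lemma $p-2$ times with $j=3L$, we see that
\begin{equation}
h=\tau^{-(p-2)}f(Sf)^{p-2}1,\qquad\zeta=(\epsilon'\mathcal R)^{p-2}\epsilon'
\end{equation}
satisfy its hypothesis. Apply it once more with $j=2L$, and put $\varphi=\mathcal R\zeta$. The left side of (\ref{limit}) equals $\tau^{p-1}(Q_L^*f,u)$. The function $Q_L^*f$ is bounded by $1$ and has norm $O(\ell/K)$. Treating $U$ and its complement separately, we obtain from (\ref{conclusion}) and (\ref{frozen})
\begin{equation}
\fl
(Q_L^*f,u)=(f,P^L\varphi_K)+o(K^{-2})=\frac1{(2\pi K)^2}\left(\int_\Omega(\epsilon'\mathcal R)^{p-1}\epsilon'+o(1)\right).
\end{equation}
The plane $\Omega_{++}$ contributes $\beta_p$ to the integral. The plane $\Omega_{--}$ is conjugate to it by $(X,X')\mapsto(-X,-X')$, and contributes $(-1)^p\beta_p=\beta_p$. On the other two planes, $\epsilon'\circ F=-\epsilon'$. There $\epsilon'$ is orthogonal to every first integral, so $\mathcal R\epsilon'=0$. This proves (\ref{limit}).

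\end{document}
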